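\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\allowdisplaybreaks

\begin{document}
\title{Sharp sparsity conditions and convergence rates for testing in high-dimensional auto-regressive models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Testing for edges in an auto-regressive network with $M$ nodes and $T$ observations involves two nuisance regressions, with sparsities $\rho$ and $s$. Zheng and Raskutti obtained a $\chi^2$ limit for sub-Gaussian noise when $(\rho\vee s)\log M=o(\sqrt T)$, with an error of order at least $T^{-1/8}+((\rho\vee s)\log M/\sqrt T)^{1/2}$ in their bound. We construct a randomized statistic whose error is $O((1+\rho\wedge s)^2\log^2(MT)/T)$. Only the sparser regression matters: the other may be fully dense, and neither sparsity has to be known. The noise needs eight moments and may have dependent coordinates. When $M\ge T^{1+\varepsilon}$, we show that the sparsity condition is necessary and that no test with regular local power has a smaller order of size error. The main tool is an estimator whose population gradient is uniformly small without any sparsity. We also improve the convergence rate of the original statistic.
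\end{abstract}

\section{Introduction}

A vector auto-regressive (VAR) model describes how each of $M$ series responds to the recent past of all the others, and its coefficients are often read as a directed network. We work with the lag-$p$ model
\begin{equation}\label{model}
X_{t+1}=\sum_{j=1}^pA^*(j)X_{t+1-j}+\epsilon_t ,
\end{equation}
observed for $T$ steps, where $M$ may be far larger than $T$. The problem is to test whether a fixed number $d$ of coefficients vanish.

Zheng and Raskutti \cite{ZR} approached this problem through the decorrelated score of \cite{NL}. Their statistic $\widehat U_T$ uses a regression of the tested series on the past, with sparsity $\rho$, and a regression of the tested regressors on the other regressors, with sparsity $s$. Suppose that the noise has i.i.d.\ sub-Gaussian entries and that $(\rho\vee s)\log M=o(\sqrt T)$. Their main theorem \cite[Theorem 3.1]{ZR} states that under the null hypothesis
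\begin{equation}\label{old}
\sup_x|\Pp(\widehat U_T\le x)-F_d(x)|\le C\Big\{T^{-1/8}+\Big(\frac{(\rho\vee s)\log M}{\sqrt T}\Big)^{1/2}+M^{-c}\Big\},
\end{equation}
where $F_d$ is the $\chi^2_d$ distribution function. It is natural to ask whether both regressions must be sparse, and what the best possible rate is.

The bias of a one-step estimator is a bilinear form in the two nuisance errors. It is small if one error is small in $\ell_1$ and the other has a small gradient in $\ell_\infty$. For independent data one can control the \emph{sample} gradient without sparsity and then condition on the design \cite{JM14}. In an auto-regression the design contains the noise, so this argument breaks down, as noted in \cite{ZR,DJM}. We control the \emph{population} gradient instead. Our contributions are the following.
\begin{itemize}
\item We give a statistic for which the right side of \eqref{old} becomes $C(1+\rho\wedge s)^2\log^2(MT)/T$, with no condition on $\rho\vee s$ and with eight moments in place of sub-Gaussianity (Theorem \ref{null}). The same bound holds for the coverage of confidence regions.
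\item The test detects alternatives of order $T^{-1/2}$. If also $\rho\log(MT)=o(T)$, it attains the noncentrality of \cite{ZR} up to an arbitrarily small relative loss, whatever the value of $s$ (Theorem \ref{alt}).
\item For $M\ge T^{1+\varepsilon}$ we prove that the sparsity condition and the rate are both optimal, already within the Gaussian part of the model of \cite{ZR} (Theorem \ref{lower}).
\item For $\widehat U_T$ itself, we replace $T^{-1/8}$ in \eqref{old} by $\sqrt{\log T/T}$ and remove the square root from the second term (Theorem \ref{score}).
\end{itemize}

\subsection{Related Work}
De-biased estimators originate in \cite{ZZ,vdG,JM14}. Versions for VAR and other time series models include \cite{Ney,ZR,KKP,ASW,LZ}. The closest to our upper bound is the online de-biasing of Deshpande, Javanmard and Mehrabi \cite{DJM}. It treats Gaussian VAR models with $\rho=o(\sqrt T/\log M)$, and replaces sparsity of the precision matrix by an $\ell_1$ constraint on the de-biasing vector. We need neither a sparse coefficient vector, when $s$ is small, nor such a constraint. Dense signals with exogenous auto-regressive designs and $M\asymp T$ are studied in \cite{LT}.

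For independent data, the role of the smaller sparsity is known. Javanmard and Montanari \cite{JM18} identified it for Gaussian designs, Bradic, Fan and Zhu \cite{BFZ} allowed a dense regression vector, and Liu, Wang and Wang \cite{LWW} obtained asymptotic normality when either nuisance is sparse and the other is arbitrary. Lower bounds on detection rates based on a random sparse confounder appear in \cite{RSZZ,CG,BFZ}, and we adapt that idea to the VAR model. We are not aware of an earlier matching pair of bounds for the error of the $\chi^2$ approximation.

Several standard devices enter the construction. Sample splitting with orthogonal scores is as in \cite{DML}. Gradient methods with robust gradient estimates appear in \cite{PSBR,ZZZW}, and recursive estimation of gradient increments in \cite{SARAH}. Median-of-means estimators for mixing sequences are studied in \cite{LoT}; we assume no mixing. The cancellation of odd error terms in two-sided procedures is classical \cite{Hall}.

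\subsection{Organization of the Paper}
Section \ref{setup} defines the statistic and Section \ref{theory} states the results. Section \ref{proofs} lists the key lemmas and proves the theorems. The lemmas are proved in Appendix \ref{app}.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector or the size of a set, and $\|\cdot\|$ for the operator norm. For a matrix $V$ with rows $V_{j\cdot}$, let $\|V\|_q$ be the $\ell_q$ norm of the vector $(|V_{j\cdot}|)_j$. Thus $\|V\|_0$ counts nonzero rows and $\|V\|_2$ is the Frobenius norm. The soft-thresholding map $\mathcal S_\nu$ multiplies each nonzero row by $(1-\nu/|V_{j\cdot}|)_+$.

Throughout, $M,T\ge2$, $\ell=\log(MT)$, $\F_t=\sigma(\epsilon_u:u\le t)$, and $Z\sim N(0,I_d)$ is independent of the data. Constants $c,C>0$ depend only on $p,d$ and the constants $\beta,\tau$ below, unless stated otherwise. For a tuning parameter $\eta\in(0,1/4]$, the symbol $C_\eta$ stands for a quantity $C\eta^{-C}$, and $O_\eta(x)$ is bounded by $C_\eta x$.

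\section{Problem Setup}\label{setup}

Put $A^*=(A^*(1),\dots,A^*(p))$ and $\X_t=(X_t^\top,\dots,X_{t-p+1}^\top)^\top$, so that $X_{t+1}=A^*\X_t+\epsilon_t$. We observe $X_{1-p},\dots,X_T$. The tested entries are $D=\{(m,j):1\le m\le k,\ j\in D_m\}$, where the $D_m$ are nonempty and $|D|=d$. With $\theta^*=(A^*_{mj})_{(m,j)\in D}$, the null hypothesis is $\mathcal H_0:\theta^*=0$.

\subsection{Stationary distribution}
Let $\mathcal A(z)=I-\sum_jA^*(j)z^j$.
\begin{Assumption}\label{stab}
$\mathcal A(z)$ is invertible for $|z|\le1$, and $\mathcal A(z)^{-1}=\sum_{j\ge0}\Psi_jz^j$ with $\sum_j\|\Psi_j\|\le\beta$. The process $X_t$ is the stationary solution of \eqref{model}.
\end{Assumption}
\begin{Assumption}\label{noise}
The vectors $\epsilon_t$ are i.i.d.\ and centered, with unknown covariance $\Sigma_\epsilon\succeq\tau^{-2}I$, and $\|v^\top\epsilon_t\|_{L^8}\le\tau|v|$ for all $v$.
\end{Assumption}
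Both assumptions hold under the hypotheses of \cite{ZR}, where the stability condition is
\begin{equation}\label{ZRstab}
\sum_{i\ge0}\Big(\sum_{j\ge0}\|\Psi_{i+j}\|^2\Big)^{1/2}\le\beta .
\end{equation}

\subsection{Nuisance estimators}
Let $\Upsilon=\Cov(\X_t)$ and $w_m^*=\Upsilon_{D_m^c,D_m^c}^{-1}\Upsilon_{D_m^c,D_m}$. Let $\rho$ be the largest number of nonzero entries in one of the first $k$ rows of $A^*$, and $s$ the largest number of nonzero entries in one of $w_1^*,\dots,w_k^*$. Our bounds are expressed through
\[
\delta=\frac{(1+\rho\wedge s)\,\ell}{\sqrt T}.
\]
Let $y_t$ consist of the first $k$ coordinates of $X_{t+1}$, and let $B^*$ be the transpose of the first $k$ rows of $A^*$. Let $\Theta^*$ consist of the columns of $\Upsilon^{-1}$ indexed by $J=\bigcup_mD_m$. Then $\|B^*\|_0\le d\rho$, and block inversion gives $\|\Theta^*\|_0\le d(s+1)$. Each of these two matrices is the solution $V^*$ of a system $\Upsilon V=H$. For $B^*$ we have $H=\E\X_ty_t^\top$, and for $\Theta^*$ we have $H=(e_j)_{j\in J}$. We write $G(V)=H-\Upsilon V$ and solve both systems by the same method.

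By Lemma \ref{dep} below there are constants $\gamma,q\in(0,1)$ with $\|I-\gamma\Upsilon\|\le q$. For sufficiently large constants $C_L,C_\lambda$, set
\[
T_0=\lfloor\eta T\rfloor,\quad L=\lceil C_L\ell\rceil,\quad K=\Big\lceil\frac{\log T}{\log(1/q)}\Big\rceil,\quad \lambda=C_\lambda\sqrt{\ell/T_0},\quad\mu=\lambda/\eta .
\]
A \emph{batch of rank $i$} is a run of $L$ consecutive time intervals, each of length $n_i=\lceil(1-\sqrt q)q^{i/2}T_0/(4L)\rceil$. To estimate a mean from a batch, we average over each interval and take the entrywise median of the $L$ averages. Applied to $\X_t(y_t-V^\top\X_t)^\top$ for $B^*$, or to $H-\X_t\X_t^\top V$ for $\Theta^*$, this gives an estimate $\widehat G(V)$. Applied to $\X_t\X_t^\top R$, it gives an estimate $\widehat{\Upsilon R}$. Each update below uses a new batch, placed immediately after the previous one, starting at $t=0$.
\begin{enumerate}
\item Set $V_0=0$. For $i=0,\dots,K$, use a batch of rank $K-i$ to compute
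\[
V_{i+1}=\mathcal S_{\gamma(\mu+2\nu_i)}\big(V_i+\gamma\widehat G(V_i)\big),\qquad \nu_i=\lambda q^{-(K-i)/4}.
\]
\item Use a batch of rank $0$ to compute $R_0=\mathcal S_{\mu+2\lambda}(\widehat G(V_{K+1}))$. For $i=1,\dots,K$, use a batch of rank $i$ to compute
\[
R_i=\mathcal S_{2\lambda q^{i/2}}\big(R_{i-1}-\gamma\widehat{\Upsilon R_{i-1}}\big).
\]
\item Return $\widehat V=V_{K+1}+\gamma\sum_{i=0}^{K-1}R_i$.
\end{enumerate}
Step 1 is iterative soft-thresholding. Step 2 is a thresholded Neumann series for $\Upsilon^{-1}R_0$, which removes the large entries left in the gradient. The batches have total length at most $T_0/2+2L(K+1)$, which is at most $T_0$ when $T\ge C_\eta\ell^2$. Call the two outputs $\widehat B$ and $\widehat\Theta$.

\subsection{Test Statistic}
Let $g=\lceil C_g\ell\rceil$ for a sufficiently large constant $C_g$, and let $b=\lceil g/\eta\rceil$. Divide the times $T_0,\dots,T-1$ into as many \emph{periods} as possible, each made of a gap of length $g$ followed by a \emph{block} of length $b$. Let $\bar\psi_i$ be the average over the $i$th block of
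\[
\psi_t=\Big(\widehat B_{jm}+(y_{t,m}-\widehat B_{\cdot m}^\top\X_t)\,\widehat\Theta_{\cdot j}^\top\X_t\Big)_{(m,j)\in D}.
\]
The first $N_0$ blocks, a fraction $\eta$ of the total rounded up, are used for the variance: $\widehat\Gamma$ is $b$ times the unbiased sample covariance of $\bar\psi_1,\dots,\bar\psi_{N_0}$. Let $\hat\theta$ be the mean of $\bar\psi_i$ over the remaining $N$ blocks, and put $T_1=Nb$. Define
\begin{equation}\label{stat}
\widehat R_T(\theta)=\big|(\widehat\Gamma+\eta I)^{-1/2}\big(\sqrt{T_1}(\hat\theta-\theta)+\sqrt\eta Z\big)\big|^2,\qquad
\widehat R^0_T(\theta)=T_1(\hat\theta-\theta)^\top\widehat\Gamma^{-1}(\hat\theta-\theta),
\end{equation}
with $\widehat R^0_T=0$ if $\widehat\Gamma$ is singular. Let $x_\alpha=F_d^{-1}(1-\alpha)$. We reject $\mathcal H_0$ when $\widehat R_T(0)>x_\alpha$, and the confidence region is $\{\theta:\widehat R_T(\theta)\le x_\alpha\}$. The term $\sqrt\eta Z$ smooths the law of the statistic and keeps its variance away from zero.

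The tuning constants depend on $p,d,\beta,\tau$, but not on $\rho$ or $s$. If $T<C_\eta\ell^2$ we set both statistics to zero; the bounds below are then trivial. Otherwise
\begin{equation}\label{sizes}
N\wedge N_0\ge T/(C_\eta\ell),\qquad T\ge T_1\ge\max\{1/4,\,1-4\eta\}\,T .
\end{equation}

\section{Theoretical guarantee}\label{theory}

\subsection{Uniform convergence under null hypothesis}
\begin{Theorem}\label{null}
Under Assumptions \ref{stab} and \ref{noise}, for all $M$, $T$ and $A^*$,
\begin{equation}\label{main}
\sup_x\big|\Pp(\widehat R_T(\theta^*)\le x)-F_d(x)\big|\le C_\eta\,\frac{(1+\rho\wedge s)^2\log^2(MT)}{T}=C_\eta\delta^2 .
\end{equation}
If $(\rho+1)\ell\le T/C_\eta$, the non-randomized statistic $\widehat R^0_T(\theta^*)$ satisfies the same inequality with right side $C_\eta(\delta^2+\sqrt{\ell/T})$.
\end{Theorem}
Under $\mathcal H_0$ this bounds the size error of the test, and in general it bounds the coverage error of the confidence region. One may simply take $\eta=1/4$.

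\begin{Remark}
For $M\ge T$, the bound \eqref{main} is the fourth power of the middle term of \eqref{old}, with $\rho\vee s$ replaced by $1+\rho\wedge s$. The other two terms of \eqref{old} disappear. If $\rho\wedge s$ is bounded and $M$ is polynomial in $T$, the error is $O(\log^2T/T)$, even when the other regression has no zero coefficient.
\end{Remark}

\subsection{Power under alternative hypothesis}
Let $\pi(\omega)$ be the probability that a noncentral $\chi^2_d$ variable with noncentrality $\omega$ exceeds $x_\alpha$. Let $\Gamma_*$ have entries $(\Sigma_\epsilon)_{mm'}(\Upsilon^{-1})_{jj'}$ for $(m,j),(m',j')\in D$. This is the asymptotic covariance of least squares in fixed dimension.

\begin{Theorem}\label{alt}
Under Assumptions \ref{stab} and \ref{noise}, with $C_\eta$ depending also on $\alpha$,
\[
\pi(cT|\theta^*|^2)-C_\eta\delta\le\Pp(\widehat R_T(0)>x_\alpha)\le\pi(T|\theta^*|^2/\eta)+C_\eta\delta .
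\]
If $(\rho+1)\ell\le T/C_\eta$, then $cT|\theta^*|^2$ may be replaced by $(1-C\eta)_+\,T\theta^{*\top}\Gamma_*^{-1}\theta^*$.
\end{Theorem}

\begin{Remark}
Suppose $\delta\to0$ and $\theta^*=T^{-\phi}\Delta$ with $\Delta\ne0$. The power tends to $1$ if $\phi<1/2$ and to $\alpha$ if $\phi>1/2$. For $\phi=1/2$ and $\Sigma_\epsilon=I$, the quantity $T\theta^{*\top}\Gamma_*^{-1}\theta^*$ is the noncentrality in \cite[Theorem 3.2]{ZR}. If $\rho\ell/T\to0$ as well, letting $\eta\to0$ slowly enough removes the factor $1-C\eta$. We do not claim that $\Gamma_*$ is the smallest possible variance for dense $\Theta^*$; see \cite{vdG19}.
\end{Remark}

\subsection{Lower bounds}
Take $D=\{(1,2)\}$, $\epsilon_t\sim N(0,I)$ and $\beta>1$. Let $\Omega_\kappa(\theta)$ be the set of stable $A^*$ that satisfy \eqref{ZRstab}, have at most $\kappa$ nonzero entries in every row, and have $s\le\kappa$ and $\theta^*=\theta$. This set lies in the parameter class of \cite{ZR} whenever both of its sparsity bounds are at least $\kappa$. A test is any $[0,1]$-valued function $\varphi$ of the data, so randomization is allowed.

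\begin{Theorem}\label{lower}
Fix $\varepsilon,c_0>0$ and $\alpha\in(0,1)$. There are $c,h_0>0$, depending only on $\varepsilon,c_0,p,\beta$, such that the following hold for all large $T$, all $M\ge T^{1+\varepsilon}$, all integers $3\le\kappa\le\sqrt T$ and every test $\varphi$.
\begin{itemize}
\item[(1)] If $0<\theta\le c\min\{1,\kappa\log M/T\}$, then
$\inf_{\Omega_\kappa(\theta)}\E\varphi\le\sup_{\Omega_\kappa(0)}\E\varphi+T^{-c}$.
\item[(2)] If $\E\varphi\ge\alpha+c_0h_0^2$ throughout $\Omega_\kappa(h_0/\sqrt T)\cup\Omega_\kappa(-h_0/\sqrt T)$, then
\[
\sup_{\Omega_\kappa(0)}|\E\varphi-\alpha|\ge c\min\Big\{1,\frac{\kappa^2\log^2M}{T}\Big\}.
\]
\end{itemize}
\end{Theorem}

The hypothesis of (2) only excludes tests whose local power curve is flat. Since $\pi(\omega)-\alpha$ is of order $\omega$ near zero, it holds, for a suitable $c_0$, for every test with a uniform noncentral $\chi^2$ local limit. By Theorem \ref{alt} it holds for our test once $\delta$ is small. Thus the rate \eqref{main} is optimal. The classes $\Omega_\kappa$ increase with $\kappa$, so the condition $(\rho\wedge s)\log M=o(\sqrt T)$ is also necessary. By (1), if $\kappa\log M/\sqrt T\to\infty$, no valid test has worst-case power above its level against $\theta^*=\Delta/\sqrt T$, $\Delta>0$.

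\subsection{Special case: the decorrelated score statistic}
Assume the hypotheses of \cite[Theorem 3.1]{ZR}, which include $\Sigma_\epsilon=I$ and $\theta^*=0$. Let $\Upsilon^{(m)}=((\Upsilon^{-1})_{D_m,D_m})^{-1}$, and let $V_T\in\R^d$ have blocks
\[
V_{T,m}=-T^{-1/2}\sum_{t=0}^{T-1}\epsilon_{t,m}(\Upsilon^{(m)})^{-1/2}(\X_{t,D_m}-w_m^{*\top}\X_{t,D_m^c}),\qquad m\le k .
\]
Put $\delta_\vee=(\rho\vee s)\log M/\sqrt T$. The proof of that theorem establishes that, with probability at least $1-CM^{-c}$,
\begin{equation}\label{rep}
\widehat U_T=(V_T+e)^\top(I+E)(V_T+e),\qquad |e|+\|E\|\le C\delta_\vee ,
\end{equation}
for a random vector $e$ and a random matrix $E$. This is the only result of \cite{ZR} that we use, and it is used only here.
\begin{Theorem}\label{score}
Under Assumptions \ref{stab} and \ref{noise} with $\Sigma_\epsilon=I$, any statistic that satisfies \eqref{rep} with probability at least $1-CM^{-c}$ obeys
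\[
\sup_x|\Pp(\widehat U_T\le x)-F_d(x)|\le C\big(\sqrt{\log T/T}+\delta_\vee+M^{-c}\big).
\]
\end{Theorem}

\section{Proof Overview}\label{proofs}

\subsection{Key Lemmas}
Assumptions \ref{stab} and \ref{noise} are in force. The extended state $\Z_t=(X_{t+1}^\top,\X_t^\top)^\top$ satisfies $\Z_t=F\Z_{t-1}+\iota_1\epsilon_t$. Here $F$ is the companion matrix with first block row $(A^*,0)$, and $\iota_i$ embeds $\R^M$ as the $i$th block. For $t>t'$, the \emph{state restarted at $t'$} is $\Z_t^\circ=\Z_t-F^{t-t'}\Z_{t'}$. It depends only on $\epsilon_{t'+1},\dots,\epsilon_t$.

\begin{Lemma}[Dependence]\label{dep}
There is a constant $r\in(0,1)$ such that $\|F^h\|\le Cr^h$. Moreover $cI\preceq\Upsilon\preceq CI$, $\|B^*\|_2+\|\Theta^*\|_2\le C$, $\|\Cov(\Z_t)\|\le C$, and $\|\Cov(\Z_t)-\Cov(\Z_t^\circ)\|\le Cr^{2(t-t')}$. For fixed $u,v$, the centered sum of $(u^\top\Z_t)(v^\top\Z_t)$ over $n$ consecutive times has $L^4$ norm at most $C\sqrt n|u||v|$. The same holds for $\Z^\circ_t$.
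\end{Lemma}

\begin{Lemma}[Median of means]\label{mom}
Let $u,v$ be $\F_{t_0}$-measurable. Take the median of the averages of $(u^\top\Z_t)(v^\top\Z_t)$ over $L$ consecutive intervals of length $n\ge1$, starting at $t_0+1$. With probability at least $1-(MT)^{-2}$, it lies within $C|u||v|/\sqrt n$ of $u^\top\Cov(\Z_0)v$.
\end{Lemma}

\begin{Lemma}[Nuisance error bounds]\label{nuis}
Let $T\ge C_\eta\ell^2$. There is an event $\mathcal E\in\F_{T_0-1}$, of probability at least $1-C/T$, on which both $(\widehat V,V^*)=(\widehat B,B^*)$ and $(\widehat V,V^*)=(\widehat\Theta,\Theta^*)$ satisfy
\begin{itemize}
\item[(a)] $\|\Upsilon(\widehat V-V^*)\|_\infty\le C\mu$;
\item[(b)] $\|\widehat V-V^*\|_1\le C(\|V^*\|_0+1)\mu$ and $\|\widehat V-V^*\|_2\le C(\|V^*\|_0+1)^{1/2}\mu$;
\item[(c)] $\|\widehat V\|_2\le C$ and $\widehat V^\top\Upsilon\widehat V\preceq V^{*\top}\Upsilon V^*+C\eta I$.
\end{itemize}
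\end{Lemma}
Parts (a) and (c) involve no sparsity. This is what allows one regression to be dense.

\begin{Lemma}[Smoothed central limit theorem]\label{clt}
Let $Y_1,\dots,Y_N\in\R^d$ be i.i.d.\ and centered, with covariance $\Gamma$ and $\E|Y_1|^4\le C$. Put $W=N^{-1/2}\sum_iY_i$. For every Borel set $\K$ and every $\mathsf b\in\R^d$,
\[
\big|\Pp(W+\mathsf b+\sqrt\eta Z\in\K)-\Pp((\Gamma+\eta I)^{1/2}Z\in\K)\big|\le C_\eta(N^{-1/2}+|\mathsf b|).
\]
If $\K=-\K$, the right side can be replaced by $C_\eta(N^{-1}+|\mathsf b|^2)$.
\end{Lemma}

\begin{Lemma}[Convergence rate of $V_T$]\label{be}
If $\Sigma_\epsilon=I$, then $\sup_x|\Pp(|V_T|^2\le x)-F_d(x)|\le C\sqrt{\log T/T}$.
\end{Lemma}

We also use Bentkus's theorem \cite{Ben}. If $\zeta_i\in\R^d$ are independent and centered, $\Xi=\sum_i\Cov(\zeta_i)$ is invertible, and $\K$ is convex, then
\begin{equation}\label{bentkus}
\Big|\Pp\Big(\sum_i\zeta_i\in\K\Big)-\Pp(\Xi^{1/2}Z\in\K)\Big|\le C\sum_i\E|\Xi^{-1/2}\zeta_i|^3 .
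\end{equation}

\subsection{Proof of Theorem \ref{null}}
We may assume $T\ge C_\eta\ell^2$, and in particular $1/\eta\le T$.

\emph{Step 1: independent blocks.} In each period, replace $\Z_t$ by the state restarted at the last time before that period. Keep $\widehat B$ and $\widehat\Theta$ unchanged, and mark the resulting quantities by $\circ$. By Markov's inequality, with probability at least $1-C/T$ both $|Z|$ and $\max_{0\le t<T}|\Z_t|$ are at most $MT$. Then $|\Z_t-\Z_t^\circ|\le Cr^gMT$ in every block. On $\mathcal E$, for such states and $\theta\in\{0,\theta^*\}$, the quantity $\widehat R_T(\theta)^{1/2}$ is a Lipschitz function of the states with constant $(MT)^C$. Indeed, $\hat\theta$ and $\widehat\Gamma$ are polynomials of degree at most four in them, and $S\mapsto(S+\eta I)^{-1/2}$ is $C_\eta$-Lipschitz on positive semi-definite matrices. For $C_g$ large we obtain
\begin{equation}\label{couple}
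\Pp\big(|\widehat R_T(\theta)^{1/2}-\widehat R_T^\circ(\theta)^{1/2}|>1/T\big)\le C/T .
\end{equation}
The variable $|Z|$ has a bounded density, so it suffices to prove \eqref{main} for $\widehat R_T^\circ$.

From now on we condition on $\F_{T_0-1}$ and work on $\mathcal E$. The vectors $Y_i=\sqrt b(\bar\psi_i^\circ-\E\bar\psi_i^\circ)$ are i.i.d. By Lemmas \ref{dep} and \ref{nuis}(c), $\E|Y_i|^4\le C$. Let $\Gamma=\Cov(Y_i)$, so that $\Gamma\preceq CI$.

\emph{Step 2: bias.} Since $\Upsilon\Theta^*_{\cdot j}=e_j$, the $(m,j)$ coordinate of $\E\bar\psi_i^\circ$ equals, up to $O(r^{2g})$,
\[
\widehat B_{jm}+(B^*_{\cdot m}-\widehat B_{\cdot m})^\top\Upsilon\widehat\Theta_{\cdot j}
=A^*_{mj}+(B^*_{\cdot m}-\widehat B_{\cdot m})^\top\Upsilon(\widehat\Theta_{\cdot j}-\Theta^*_{\cdot j}).
\]
Apply Lemma \ref{nuis}(b) to the sparser nuisance and Lemma \ref{nuis}(a) to the other. By H\"older's inequality, the last term is at most $C(1+\rho\wedge s)\mu^2$ in absolute value. Hence
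\begin{equation}\label{decomp}
\sqrt{T_1}(\hat\theta^\circ-\theta^*)=W+\mathsf b,\qquad W=N^{-1/2}\sum_{i>N_0}Y_i,\qquad|\mathsf b|\le C_\eta\delta ,
\end{equation}
where $\mathsf b$ is non-random under our conditioning.

\emph{Step 3: Gaussian approximation.} The matrix $\widehat\Gamma^\circ$ is independent of $W$ and $Z$. It satisfies $\E\widehat\Gamma^\circ=\Gamma$ and $\E\|\widehat\Gamma^\circ-\Gamma\|^2\le C/N_0$. For $S\succeq0$ define
\[
\K_x(S)=\{u:u^\top(S+\eta I)^{-1}u\le x\},\qquad \Phi_x(S)=\Pp\big((\Gamma+\eta I)^{1/2}Z\in\K_x(S)\big).
\]
The set $\K_x(S)$ is symmetric, so Lemma \ref{clt} gives
\[
\Pp(\widehat R_T^\circ(\theta^*)\le x)=\E\Phi_x(\widehat\Gamma^\circ)+O_\eta(N^{-1}+\delta^2).
\]
Now $\Phi_x(S)$ is the integral, over a fixed ball, of the centered Gaussian density with covariance $(S+\eta I)^{-1/2}(\Gamma+\eta I)(S+\eta I)^{-1/2}$. Differentiating this density shows that the first two derivatives of $\Phi_x$ are at most $C_\eta$ on $\{\|S-\Gamma\|\le\eta/2\}$, uniformly in $x$. Since $0\le\Phi_x\le1$ and $\Phi_x(\Gamma)=F_d(x)$, for every $S\succeq0$ we have
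\[
|\Phi_x(S)-F_d(x)-D\Phi_x(\Gamma)[S-\Gamma]|\le C_\eta\|S-\Gamma\|^2 .
\]
At $S=\widehat\Gamma^\circ$ the linear term has mean zero, so $\E\Phi_x(\widehat\Gamma^\circ)=F_d(x)+O_\eta(1/N_0)$. By \eqref{sizes}, $1/N+1/N_0\le C_\eta\delta^2$. This proves \eqref{main}.

\emph{Step 4: no randomization.} Up to a constant, the $(m,j)$ coordinate of $\psi^\circ_t$ is
\[
\epsilon_{t,m}\widehat\Theta_{\cdot j}^\top\X^\circ_t+\big((B^*_{\cdot m}-\widehat B_{\cdot m})^\top\X^\circ_t\big)\big(\widehat\Theta_{\cdot j}^\top\X^\circ_t\big).
\]
The first term is a martingale difference. By Lemma \ref{dep}, the second contributes at most $C\|\widehat B-B^*\|_2$ to $Y_i$ in $L^2$. Let $\Gamma_0$ be the principal submatrix of $\Sigma_\epsilon\otimes\widehat\Theta^\top\Upsilon\widehat\Theta$ indexed by $D$. Then
\begin{equation}\label{Gam}
\|\Gamma-\Gamma_0\|\le C\big((\rho+1)^{1/2}\mu+1/T\big).
\end{equation}
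By Lemma \ref{nuis}(a), $|\Upsilon\widehat\Theta u|\ge|(\Upsilon\widehat\Theta u)_J|\ge|u|/2$ for all $u$, so $\Gamma_0\succeq cI$. If $(\rho+1)\ell\le T/C_\eta$, it follows that $\Gamma\succeq cI$. Then $\|\widehat\Gamma^\circ-\Gamma\|\le c/2$ with probability $1-O(1/N_0)$, and on this event Step 1 applies to $\widehat R_T^0$. Repeat Step 3 with $\eta$ replaced by $0$ in $\K_x$ and $\Phi_x$, and with the neighborhood $\{\|S-\Gamma\|\le c/2\}$. In place of Lemma \ref{clt}, use \eqref{bentkus}, at a cost $CN^{-1/2}$. The shift costs $C|\mathsf b|^2$, because $\mathsf b\mapsto\Pp(\Gamma^{1/2}Z+\mathsf b\in\K)$ is even with bounded Hessian when $\K$ is symmetric. Since $N^{-1/2}\le C_\eta\sqrt{\ell/T}$, the second claim follows. \qed

\subsection{Proof of Theorem \ref{alt}}
Condition as above and put $h=\sqrt{T_1}\theta^*$. By \eqref{decomp}, $\widehat R^\circ_T(0)\le x$ exactly when $W+\mathsf b+\sqrt\eta Z\in\K_x(\widehat\Gamma^\circ)-h$. The first part of Lemma \ref{clt} replaces the left side by $(\Gamma+\eta I)^{1/2}Z$ at a cost $O_\eta(\delta)$. This Gaussian vector has density at most $C_\eta$.

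If $\|S-\Gamma\|\le\eta/2$ and $|\sqrt x-\sqrt{x_\alpha}|\le1/T$, the symmetric difference of $\K_x(S)$ and $\K_{x_\alpha}(\Gamma)$ has volume at most $C_\eta(\|S-\Gamma\|+1/T)$. Also $\E\|\widehat\Gamma^\circ-\Gamma\|\le C_\eta\delta$. Together with \eqref{couple}, this shows that the power is within $C_\eta\delta$ of $\E[\pi(\omega)\mathbf 1_{\mathcal E}]$, where
\[
\omega=T_1\theta^{*\top}(\Gamma+\eta I)^{-1}\theta^* .
\]
The first claim follows from $0\preceq\Gamma\preceq CI$, \eqref{sizes} and the monotonicity of $\pi$.

For the second, $\Theta^{*\top}\Upsilon\Theta^*=(\Upsilon^{-1})_{J,J}$, so Lemma \ref{nuis}(c) gives $\Gamma_0\preceq\Gamma_*+C\eta I$. If $(\rho+1)\ell\le T/C_\eta$, the right side of \eqref{Gam} is at most $\eta$. Since $\Gamma_*\succeq cI$, we get $\Gamma+\eta I\preceq(1+C\eta)\Gamma_*$. Now apply \eqref{sizes}. \qed

\subsection{Proof of Theorem \ref{lower}}
The letters in this proof are local, and constants may depend on $\varepsilon$.

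\emph{Step 1: the prior.} Among coordinates $3,\dots,M$, choose $N=\lfloor M/2\rfloor-1$ disjoint pairs $(P_i,Q_i)$. Let $S$ be a uniformly random subset of $\{1,\dots,N\}$ whose size is the largest even number below $\kappa$. For $\sigma\in\{-1,0,1\}$, choose signs $(z_i)_{i\in S}$ uniformly subject to $\sum_iz_i=\sigma|S|$. The only coefficients of $A^*$ that may be nonzero are those in
\begin{gather*}
Q_{t+1,i}=aP_{t,i}+\text{noise}\quad(i\le N),\qquad X_{t+1,2}=b\sum_{i\in S}P_{t,i}+\text{noise},\\
X_{t+1,1}=\theta X_{t,2}+b\sum_{i\in S}z_iQ_{t,i}+\text{noise}.
\end{gather*}
Put $x=|S|b^2$. We will have $|\theta|\le a$, $x\le a^2$ and $b^2\le c_1\log M/T$, where $a$ and $c_1$ are small constants. Then $A^*(1)^3=0$ and $\|A^*(1)\|\le4a$, so \eqref{ZRstab} holds for $a$ small.

The vectors $O_t=(P_t,Q_{t+1},X_{t+1,2},X_{t+2,1})$ are i.i.d., since they use disjoint noise variables. The regression of $X_{t,2}$ on the rest of $\X_t$ therefore involves only $(Q_{t,i})_{i\in S}$ if $p=1$, and only $(P_{t-1,i})_{i\in S}$ if $p\ge2$. Thus $A^*\in\Omega_\kappa(\theta)$. Apart from a possible unused noise coordinate, the data are a function of $n=T+p+2$ of the $O_t$. Let $\Pp_{\theta,\sigma}$ be the law of these $n$ vectors, averaged over the prior. It is the image of $\Pp_{0,\sigma}$ under the shear $X_{t+2,1}\mapsto X_{t+2,1}+\theta X_{t+1,2}$.

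At $\theta=0$, the \emph{visible pair} $(X_{t+1,2},X_{t+2,1})$ has variances $1+x$ and $1+(1+a^2)x$, and covariance $\sigma ax$. Let $\Q_u$ be the law of $n$ i.i.d.\ Gaussian vectors in which the visible pair has these variances and covariance $u$, and is independent of $(P_t,Q_{t+1})$, whose law is unchanged. Put $\varepsilon_1=\varepsilon/(2+2\varepsilon)$ and $\zeta=\kappa M^{(\varepsilon_1-1)/2}$. Then $\zeta\le M^{-\varepsilon_1/2}\kappa/\sqrt T$. We claim that, in total variation,
\begin{gather}
\|\Pp_{0,\sigma}-\Q_{\sigma ax}\|\le C\zeta,\label{tv1}\\
\Big\|\sum_\sigma w_\sigma(\Pp_{0,\sigma}-\Q_{\sigma ax})\Big\|\le C(\zeta^2+\zeta x\sqrt T)\quad\text{if }x\le T^{-1/2},\label{tv2}
\end{gather}
where $(w_{-1},w_0,w_1)=(1,-2,1)$.

\emph{Step 2: proof of the claims.} Use the standard normal coordinates $(P_{t,i},Q_{t+1,i}-aP_{t,i})$, and whiten the visible pair with respect to a reference law $\Q_u$. Given $(S,z)$, the covariance of $O_t$ at $\theta=0$ becomes $I+\mathsf D$, where $\mathsf D=\left(\begin{smallmatrix}E&\mathsf C\\ \mathsf C^\top&0\end{smallmatrix}\right)$ and $\|E\|\le Cx$. The $2\times2$ block of $\mathsf C$ at site $i$ vanishes for $i\notin S$. For $i\in S$ it has norm at most $Cb$ and depends only on $z_i$. The law $\Q_{\sigma ax}$ has the same $E$, with $\mathsf C=0$.

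For two such Gaussian laws, the $L^2(\Q_u)$ inner product of the likelihood ratios is $\det(I-\mathsf D\mathsf D')^{-n/2}$. With $H=\mathsf C\mathsf C'^\top$, a Schur complement shows that it equals
\[
k(H,E,E')=\big[\det(I-H)\det\big(I-H-E(I-H^\top)^{-1}E'\big)\big]^{-n/2}.
\]
Draw the two laws independently from their priors, and let $j=|S\cap S'|$. Then $\|H\|\le Cb^2j\le Cx$, so $k(H,0,0)\le M^{\varepsilon_1j}$ for $c_1$ small. Also $\Pp(j=i)\le(\kappa^2/N)^i$. Therefore
\begin{equation}\label{overlap}
\E\big[(1+k(H,0,0))\mathbf 1_{j=i}\big]\le(C\zeta^2)^i,\qquad i\ge1 .
\end{equation}
For \eqref{tv1}, take $u=\sigma ax$. Then $E=E'=0$, and the $\chi^2$ divergence is $\E k(H,0,0)-1\le C\zeta^2$.

For \eqref{tv2}, take $u=0$. The squared $L^2(\Q_0)$ norm of the density of the signed measure is
\[
\sum_{\sigma,\sigma'}w_\sigma w_{\sigma'}\,\E\big[k(H,E_\sigma,E_{\sigma'})-k(0,E_\sigma,E_{\sigma'})\big].
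\]
The integrand vanishes when $j=0$. Since $nx^2\le C$, we have $k(H,E,E')=k(H,0,0)(1+O(nx^2))$. By \eqref{overlap}, the event $j\ge2$ contributes $O(\zeta^4)$, and on $j=1$ we may replace $E_\sigma,E_{\sigma'}$ by zero at a cost $O(\zeta^2nx^2)$. What remains is a function of the two signs at the common site. Given $S$ and $S'$, these are independent with means $\sigma$ and $\sigma'$. The remaining expectation is thus affine in $\sigma$, and the weights $w_\sigma$ annihilate it. This proves \eqref{tv2}.

\emph{Step 3: part (1).} Choose $x$ so that $\theta=2ax/(1+x)$. For $c$ small, the restrictions in Step 1 hold. The shear by $\theta$ maps $\Q_{-ax}$ exactly to $\Q_{ax}$. By \eqref{tv1}, $\|\Pp_{\theta,-1}-\Pp_{0,1}\|\le C\zeta$, which gives (1).

\emph{Step 4: part (2).} Let $\Pi(h)$ be the mean of $\varphi$ under $\Q_{h/\sqrt T}$. For $|h|\le1$, the first four $h$-derivatives of the log-likelihood have bounded moments of every order: the first is $T^{-1/2}$ times a centered i.i.d.\ sum, and the $i$th is $T^{-i/2}$ times a sum of $n$ terms. Hence $|\Pi^{(4)}|\le C$, and $\Delta(h)=\Pi(h)+\Pi(-h)-2\Pi(0)$ satisfies
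\[
|\Delta(h)-\Pi''(0)h^2|\le C_1h^4 .
\]
Fix $h_0\le1$ with $C_1h_0^2\le c_0/4$, and take $b^2=\min\{c_1\log M/T,\ h_0/(|S|\sqrt T)\}$. Then $h_1=ax\sqrt T$ satisfies $h_0\ge h_1\ge c\min\{1,\kappa\log M/\sqrt T\}$. In particular $\zeta=o(h_1)$.

Let $e_0=\sup_{\Omega_\kappa(0)}|\E\varphi-\alpha|$. We may assume $e_0\le c_0h_0^2/4$, since otherwise (2) holds. For $\theta=\pm h_0/\sqrt T$, the visible covariance matrices of $\Q_\theta$ and of the shear of $\Q_0$ differ by $O(1/T)$. These two laws are therefore $O(T^{-1/2})$ apart in total variation. By \eqref{tv1} with $\sigma=0$,
\[
\Pi(\pm h_0)\ge\alpha+c_0h_0^2-o(1),\qquad\Pi(0)\le\alpha+e_0+o(1).
\]
For large $T$ this gives $\Delta(h_0)\ge\frac54c_0h_0^2$. Hence $\Pi''(0)\ge c_0$ and $\Delta(h_1)\ge\frac34c_0h_1^2$. On the other hand, the three laws $\Pp_{0,\sigma}$ are mixtures of nulls, so \eqref{tv2} gives $\Delta(h_1)\le4e_0+o(h_1^2)$. Thus $e_0\ge c_0h_1^2/8$ for large $T$. \qed

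\subsection{Proof of Theorem \ref{score}}
We may assume that $\delta_\vee$ is small. On the event \eqref{rep},
\[
(1-C\delta_\vee)|V_T|-C\delta_\vee\le\widehat U_T^{1/2}\le(1+C\delta_\vee)|V_T|+C\delta_\vee .
\]
The density $f$ of $|Z|$ satisfies $\sup_u(1+u)f(u)\le C$. These perturbations thus change its distribution function by at most $C\delta_\vee$, and Lemma \ref{be} completes the proof. \qed

\section{Conclusion}
For $M\ge T^{1+\varepsilon}$, the quantity $(\rho\wedge s)\log M/\sqrt T$ governs testing in a stable VAR model. Regular $\chi^2$ inference is possible exactly when it tends to zero, and the optimal size error is of the order of its square.

Some questions remain. The upper bounds hold for every $M$, but we do not claim that they are sharp when $M\le T^{1+o(1)}$. The optimal rate uses randomization; without it our bound has the extra term $\sqrt{\ell/T}$ and needs $\rho\ell$ to be at most a small multiple of $T$. Finally, the tuning constants depend on $\beta$ and $\tau$. We have not optimized them or studied the procedure numerically.

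\appendix
\section{Proof of Lemmas in Section \ref{proofs}}\label{app}

\begin{proof}[Proof of Lemma \ref{dep}]
The recursion $\Psi_n=\sum_{j=1}^{n\wedge p}A^*(j)\Psi_{n-j}$, with $\Psi_0=I$, gives $\|A^*(j)\|\le C$ by induction on $j$. The blocks of $F^h\iota_1$ are $\Psi_h,\dots,\Psi_{h-p}$, with $\Psi_j=0$ for $j<0$. Hence $\sum_h\|F^h\iota_1\|\le C$. We have $F\iota_{p+1}=0$ and $F\iota_i=\iota_1A^*(i)+\iota_{i+1}$ for $i\le p$. Downward induction on $i$ gives $\sum_h\|F^h\iota_i\|\le C$, and so $\sum_h\|F^h\|\le C$. Thus $\|F^{h_0}\|\le1/2$ for some $1\le h_0\le C$, and submultiplicativity gives $\|F^h\|\le Cr^h$.

From $\Z_t=\sum_{h\ge0}F^h\iota_1\epsilon_{t-h}$ we get $\|u^\top\Z_t\|_{L^8}\le C|u|$. This bounds $\Cov(\Z_t)$ and $\Upsilon$ from above. The difference $\Cov(\Z_t)-\Cov(\Z_t^\circ)$ equals $F^{t-t'}\Cov(\Z_{t'})(F^{t-t'})^\top$. As in \cite{BM}, the spectral density of $X_t$ is $(2\pi)^{-1}\mathcal A^{-1}\Sigma_\epsilon(\mathcal A^{-1})^*$ on the unit circle. It is at least $cI$ because $\|\mathcal A\|\le C$ there, and this gives $\Upsilon\succeq cI$. The bounds on $B^*$ and $\Theta^*$ follow.

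For the last claim we use martingale projections \cite{Wu}. Let $\xi_t=(u^\top\Z_t)(v^\top\Z_t)$. Replacing $\epsilon_{t-h}$ by an independent copy changes $\xi_t$ by at most $Cr^h|u||v|$ in $L^4$. The same bound therefore holds for $\E[\xi_t|\F_{t-h}]-\E[\xi_t|\F_{t-h-1}]$. For fixed $h$ these are martingale differences in $t$, so Burkholder's inequality bounds their sum by $Cr^h\sqrt n|u||v|$ in $L^4$. Now sum over $h$. The argument for $\Z_t^\circ$ is identical.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mom}]
We may assume $|u|=|v|=1$. Put $t_i=t_0+in$ and
\[
Q=\sum_{h\ge1}r^{-h}(F^h)^\top(uu^\top+vv^\top)F^h,\qquad\Lambda_i=\Z_{t_i}^\top Q\Z_{t_i}.
\]
Then $\tr Q\le C$ and $F^\top QF\preceq rQ$. Write $\Z_{t_i+h}=F^h\Z_{t_i}+\Z^\circ_{t_i+h}$, with the state restarted at $t_i$. The last term is centered, is independent of $\F_{t_i}$, and has covariance at most $CI$. Hence
\[
\E[\Lambda_{i+1}|\F_{t_i}]\le r\Lambda_i+C,\qquad\E\Lambda_0\le CM .
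\]
Expand the sum of $(u^\top\Z_t)(v^\top\Z_t)$ over $(t_i,t_{i+1}]$ in the same way, and condition on $\F_{t_i}$. By Lemma \ref{dep}, the terms with two restarted factors have a sum within $C\sqrt n$ of $nu^\top\Cov(\Z_0)v$ in $L^1$. By the Cauchy--Schwarz inequality, the mixed terms contribute at most $C\sqrt{n\Lambda_i}$ in $L^1$. The other terms contribute at most $\Lambda_i$. Let $\chi_i$ indicate that the average over this interval errs by more than $C_0/\sqrt n$. Markov's inequality gives $\E[\chi_i|\F_{t_i}]\le C(1+\Lambda_i)/C_0$.

Put $z=r^{-1/2}>1$. Choosing first a small constant $\omega>0$ and then a large constant $C_0$, we obtain
\[
\E\big[z^{\chi_i}(1+\omega\Lambda_{i+1})\big|\F_{t_i}\big]\le1+\frac{C(z-1)(1+\Lambda_i)}{C_0}+\omega\sqrt r\Lambda_i+C\omega z\le z^{1/4}(1+\omega\Lambda_i).
\]
Iteration yields $\E z^{\sum_{i<L}\chi_i}\le CMz^{L/4}$. Thus $\Pp(\sum_{i<L}\chi_i\ge L/2)\le CMz^{-L/4}\le(MT)^{-2}$ for $C_L$ large. Outside this event the median errs by at most $C_0/\sqrt n$.
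\end{proof}

\begin{proof}[Proof of Lemma \ref{nuis}]
Each entry estimated by the algorithm is covered by Lemma \ref{mom}, because every iterate is determined before its batch begins. There are at most $CMT$ such entries. Let $\mathcal E$ be the event that all of them obey that lemma. On $\mathcal E$, a batch of rank $i$ estimates $G(V)$ and $\Upsilon R$ with $\|\cdot\|_\infty$ errors at most
\[
C(1+\|V\|_2)q^{-i/4}\sqrt{\ell/T_0}\qquad\text{and}\qquad C\|R\|_2q^{-i/4}\sqrt{\ell/T_0}.
\]
We repeatedly use two facts about a single row: $|\mathcal S_\nu(x)-x|\le\nu$, and
\begin{equation}\label{shrink}
|\mathcal S_\nu(x+\xi)|\le(|x|-(\nu-\nu'))_+\qquad\text{if }|\xi|\le\nu'\le\nu .
\end{equation}

\emph{(i) Bounded iterates.} Let $C_*\ge(1+\|\Upsilon\|)\|H\|_2/(1-q)$ be a constant. Choose $C_\lambda$ so large that a batch of rank $i$ has error at most $\lambda q^{-i/4}$ for $G(V)$ when $\|V\|_2\le C_*$, and error at most $\lambda q^{i/2}$ for $\gamma\Upsilon R$ when $\|R\|_2\le C_*q^{i-1}$. By \eqref{shrink} and induction, $\|V_{i+1}\|_2\le q\|V_i\|_2+\gamma\|H\|_2$, so all $\|V_i\|_2\le\|H\|_2/(1-q)$. Likewise $\|R_0\|_2\le\|G(V_{K+1})\|_2\le C_*$, and
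\begin{equation}\label{Ri}
|(R_i)_{j\cdot}|\le\big(|((I-\gamma\Upsilon)R_{i-1})_{j\cdot}|-\lambda q^{i/2}\big)_+,\qquad\|R_i\|_2\le q^i\|R_0\|_2 .
\end{equation}
So the stated error bounds apply at every update.

\emph{(ii) The gradient.} We have $\|R_i-R_{i-1}+\gamma\Upsilon R_{i-1}\|_\infty\le3\lambda q^{i/2}$ and $\|G(V_{K+1})-R_0\|_\infty\le\mu+3\lambda$. Since $G(\widehat V)=G(V_{K+1})-\gamma\Upsilon\sum_{i<K}R_i$, the sum telescopes:
\[
\|G(\widehat V)\|_\infty\le\mu+C\lambda+\|R_K\|_2\le C\mu ,
\]
where we used $q^K\le1/T\le\lambda$. This proves (a).

\emph{(iii) A population target.} Let $\bar V$ minimize $\frac12\tr(V^\top\Upsilon V)-\tr(H^\top V)+\mu\|V\|_1$, and let $S$ be its row support. Put $\bar G=G(\bar V)$, $\Delta=\bar V-V^*$ and $\sigma=\|V^*\|_0$. The optimality conditions say that $\|\bar G\|_\infty\le\mu$ and $\bar G_{j\cdot}=\mu\bar V_{j\cdot}/|\bar V_{j\cdot}|$ for $j\in S$. In particular $\bar V^\top\bar G$ is symmetric and positive semi-definite. As $\bar G=-\Upsilon\Delta$,
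\begin{equation}\label{psd}
V^{*\top}\Upsilon V^*=\bar V^\top\Upsilon\bar V+2\bar V^\top\bar G+\Delta^\top\Upsilon\Delta\succeq\bar V^\top\Upsilon\bar V ,
\end{equation}
so $\|\bar V\|_2\le C$. With $S^*$ the row support of $V^*$,
\[
c\|\Delta\|_2^2\le-\tr(\Delta^\top\bar G)\le\mu(\|V^*\|_1-\|\bar V\|_1)\le\mu(\|\Delta_{S^*}\|_1-\|\Delta_{(S^*)^c}\|_1).
\]
Hence $\|\Delta\|_2\le C\mu\sqrt\sigma$ and $\|\Delta\|_1\le C\mu\sigma$. Also $\mu\sqrt{|S|}\le\|\bar G\|_2\le C\|\Delta\|_2$, so $|S|\le C\min\{\sigma,\mu^{-2}\}$. Put $a=\lambda\sqrt{|S|+1}$. Since $\lambda\le\eta$ for $T\ge C_\eta\ell^2$,
\begin{equation}\label{abound}
a\le C\min\{\lambda\sqrt{\sigma+1},\,\eta\}.
\end{equation}

\emph{(iv) Distance to the target.} Let $\Delta_i=V_i-\bar V$ and $P_i=(I-\gamma\Upsilon)\Delta_i$. The matrix thresholded in Step 1 is $\bar V+\gamma\bar G+P_i+\gamma\xi_i$, where $\|\xi_i\|_\infty\le\nu_i$. Moreover $\bar V=\mathcal S_{\gamma\mu}(\bar V+\gamma\bar G)$. Soft-thresholding is $1$-Lipschitz in its argument and in its threshold. Together with \eqref{shrink}, this gives
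\[
|(\Delta_{i+1})_{j\cdot}|\le\begin{cases}|(P_i)_{j\cdot}|+3\gamma\nu_i,&j\in S,\\ (|(P_i)_{j\cdot}|-\gamma\nu_i)_+,&j\notin S.\end{cases}
\]
Thus $\|\Delta_{i+1}\|_2\le q\|\Delta_i\|_2+3\gamma\nu_i\sqrt{|S|}$. Summing the geometric series gives $\|\Delta_K\|_2+\|\Delta_{K+1}\|_2\le Ca$. Use Cauchy--Schwarz on $S$, and the inequality $(x-\nu)_+\le x^2/\nu$ off $S$, to get $\|\Delta_{K+1}\|_1\le Ca^2/\lambda$.

Next, $G(V_{K+1})=\bar G-\Upsilon\Delta_{K+1}$, so \eqref{shrink} gives $|(R_0)_{j\cdot}|\le(|(\Upsilon\Delta_{K+1})_{j\cdot}|-\lambda)_+$. With \eqref{Ri} and the same inequality, for all $i\ge0$,
\[
\|R_i\|_2\le Caq^i,\qquad\|R_i\|_1\le Ca^2q^{3i/2}/\lambda .
\]
Consequently $\|\widehat V-\bar V\|_2\le Ca$ and $\|\widehat V-\bar V\|_1\le Ca^2/\lambda$. Part (b) follows from \eqref{abound} and the bounds on $\Delta$. Part (c) follows from \eqref{abound} and \eqref{psd}.
\end{proof}

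\begin{proof}[Proof of Lemma \ref{clt}]
The function $f(x)=\Pp(x+\sqrt\eta Z\in\K)$ has derivatives of order at most six bounded by $C_\eta$. Let $G\sim N(0,\Gamma)$. Replace the $Y_i$ one at a time by independent $N(0,\Gamma)$ vectors, and let $W_i$ be the normalized hybrid sum with its $i$th term omitted. Taylor's formula gives
\[
\E f(W+\mathsf b)-\E f(G+\mathsf b)=\frac1{6N^{3/2}}\sum_i\big\langle\E Y_1^{\otimes3},\E D^3f(W_i+\mathsf b)\big\rangle+O_\eta(N^{-1}).
\]
The right side is $O_\eta(N^{-1/2})$, which implies the first claim.

If $\K=-\K$, then $\nabla f$ and $D^3f$ are odd, so they have mean zero under every centered Gaussian law. The same replacement argument, applied to $D^3f$, gives $\E D^3f(W_i+\mathsf b)=O_\eta(N^{-1/2}+|\mathsf b|)$. Also $\E f(G+\mathsf b)-\E f(G)=O_\eta(|\mathsf b|^2)$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{be}]
We condition on separating stretches of noise, an idea also used in \cite{Jir}. We may assume that $T$ is large. Write $V_T=T^{-1/2}\sum_t\xi_t$. The $\xi_t$ are martingale differences with identity covariance. Their entries have the form $\epsilon_{t,m}v^\top\X_t$ with $|v|\le C$. Keep only $\epsilon_{t-1},\dots,\epsilon_{t-g}$ in $v^\top\X_t$, where now $g=\lceil C\log T\rceil$. This gives martingale differences $\xi_t'$ with covariance $I+O(T^{-2})$, and it changes $V_T$ by at most $T^{-2}$ in $L^2$. It suffices to treat $V_T'=T^{-1/2}\sum_t\xi_t'$.

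Split $\{0,\dots,T-1\}$ into $N\asymp T/g$ intervals with lengths between $4g$ and $8g$. Let $Y_i$ be the part of $V_T'$ coming from the $i$th interval. By Burkholder's inequality, $\|Y_i\|_{L^4}\le CN^{-1/2}$. Call the last $g$ times of an interval its \emph{tail}, and let $\mathcal G$ be generated by the noise in all tails and at negative times. Given $\mathcal G$, the $Y_i$ are independent.

For $t$ outside the tails, $\E[\xi_t'|\mathcal G]=0$. So $m_i=\E[Y_i|\mathcal G]$ depends only on the $i$th tail, and the $m_i$ are independent and centered. The tails cover at most a quarter of the times, so $\sum_i\Cov(m_i)\preceq(1/4+O(T^{-2}))I$. The matrix $\Xi=\sum_i\Cov(Y_i|\mathcal G)$ is a sum of $1$-dependent terms. Hence $\E\|\Xi-\E\Xi\|^2\le C/N$, and $\E\Xi=\Cov(V_T')-\sum_i\Cov(m_i)\succeq I/2$.

Apply \eqref{bentkus} conditionally on $\mathcal G$, on the event $\|\Xi-\E\Xi\|\le1/4$. Then replace $\Xi$ by $\E\Xi$ in the Gaussian law, which costs $C\|\Xi-\E\Xi\|$ in total variation. For every ball $\K$ we obtain
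\[
\Pp(V_T'\in\K)=\E f\Big(\sum_im_i\Big)+O(N^{-1/2}),\qquad f(x)=\Pp\big(x+(\E\Xi)^{1/2}Z\in\K\big).
\]
The third derivatives of $f$ are bounded by $C$. Replacing the $m_i$ by Gaussian vectors with the same covariances therefore costs $C\sum_i\E|m_i|^3\le CN^{-1/2}$. The resulting Gaussian law has covariance $\Cov(V_T')=I+O(T^{-2})$. Since $N^{-1/2}\le C\sqrt{\log T/T}$, the lemma follows.
\end{proof}

\end{document}
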